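\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}

\newcommand{\cdt}{\texttt{cdt}}
\newcommand{\N}{\mathbb N}
\newcommand{\K}{\mathbb K}
\newcommand{\T}{\mathsf T}
\newcommand{\M}{\mathsf M}
\newcommand{\R}{\mathsf R}
\newcommand{\pr}{\mathsf P}
\newcommand{\ST}{{}_S\mathsf T}
\newcommand{\SR}{{}_S\mathsf R}
\newcommand{\D}{\mathfrak D}
\newcommand{\A}{\mathfrak A}
\newcommand{\acc}{\mathsf{Acc}}
\newcommand{\usa}{\mathrm b\mathcal A^*}
\newcommand{\lsa}{\mathrm b\mathcal A_*}
\newcommand{\xx}{\mathbf x}
\newcommand{\uu}{\mathbf u}
\newcommand{\hh}{\mathbf h}
\newcommand{\dd}{\mathrm d}
\newcommand{\ve}{\varepsilon}
\newcommand{\until}[1]{S\,\mathsf U^{#1}G}

\begin{document}

\title[Short proofs for reachability over cdt-MP]{Short proofs for reachability over\\ controlled discrete-time Markov processes}
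\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper revisits the theory of Tkachev, Mereacre, Katoen and Abate for model-checking controlled Markov processes over Borel spaces.
We prove, in their original generality, the reduction of automata specifications to a composed model, the dynamic programming characterization of reachability, and the equivalence between contractivity and the absence of weakly absorbing sets.
The equivalence follows from one application of Markov's inequality to closures of approximate level sets.
Neither total-cost theory nor semi-continuity of the value functions is needed.
\end{abstract}

\maketitle

\section{Introduction}

A controlled discrete-time Markov process (\cdt-MP) is a system whose next state is drawn from a distribution determined by the present state and action.
Quantitative verification asks for the largest and the smallest probability with which a policy can enforce a given property of the trajectory.
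For finite models this is classical: one composes the model with an automaton and solves a reachability problem over the composition \cite[Section 10.6]{BK08}.
Uncountable models are harder, since value functions need not be Borel, optimal actions need not exist, and value iteration may converge to the wrong limit.

Tkachev, Mereacre, Katoen and Abate \cite{TMKA14} extended the method to Borel spaces.
They first reduce specifications given by finite or B\"uchi automata to reachability or repeated reachability (their Theorem 1).
They then study reachability, which they regard as the core of their work.
The optimal probabilities are the least fixpoints of dynamic programming (DP) operators (Theorem 3), and powers of these operators are contractions when the safe set cannot retain the process (Theorem 4).
The study culminates in Theorem 5: for a continuous model and a compact safe set, contractivity, uniqueness of the fixpoint, triviality of the safety probability and absence of weakly absorbing subsets are all equivalent.
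We take this equivalence as the main theorem.
Since the other three results lead up to it, we prove all four, as Theorems \ref{thm:aut}--\ref{thm:main} below.

The original proof of the equivalence shows that the safety value functions are upper semi-continuous, derives a recursion for the sets where they equal one, and passes to the limit in the corresponding sets of optimal actions.
It also uses the unbounded-horizon DP equation, which is imported from total-cost theory through an auxiliary model.
In this work we consider instead the \emph{closure} of the set of states that are safe for $k$ steps with probability above $1-1/k$.
These sets are compact by construction, and Markov's inequality shows at once that their intersection is weakly absorbing.
Only the bounded-horizon recursion is required.
We also obtain the DP theorem directly over the original model.
No result of \cite{TMKA14} and no optimality theorem is assumed.

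Section \ref{sec:models} introduces the model and proves the reduction.
Section \ref{sec:reach} treats reachability, and Section \ref{sec:concl} concludes.
Sections \ref{sec:models} and \ref{sec:reach} end with a comparison to earlier work.
Notation and the measure-theoretic facts (F1)--(F6) that we use are collected in the Appendix.

\section{Models and problem formulation}
\label{sec:models}

\subsection{Model syntax and semantics}

\begin{definition}
A \emph{\cdt-MP} $\D=(X,U,\K,\T)$ consists of non-empty Borel spaces $X$ and $U$, an analytic set $\K\subseteq X\times U$ with non-empty sections $\K_x$, and a Borel kernel $\T$ on $X$ given $X\times U$.
It is \emph{continuous} if $U$ is compact, $\K$ is closed, and $(x,u)\mapsto\T(\cdot|x,u)$ is weakly continuous on $\K$.
\end{definition}

A \emph{selector} is a universally measurable map $\varphi:X\to U$ with $\varphi(x)\in\K_x$ for all $x$; one exists by (F5).
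For a bounded universally measurable $f$ put $\T^uf(x):=\int f(y)\,\T(\dd y|x,u)$, $\T^\varphi f(x):=\T^{\varphi(x)}f(x)$, and\footnote{The defining display in \cite{TMKA14} optimizes over $u\in U$, but the proofs there use the feasible actions $u\in\K_x$, as we do. Non-emptiness of $\K_x$ is implicit there.}
\[
 \T^*f(x):=\sup_{u\in\K_x}\T^uf(x),\qquad \T_*f(x):=\inf_{u\in\K_x}\T^uf(x).
\]
By (F4) and (F5), $\T^*$ preserves $\usa(X)$ and $\T_*$ preserves $\lsa(X)$, and on these spaces the optima are attained within any $\ve>0$ by selectors.
Both operators are monotone.
By monotone convergence and an exchange of two suprema,
\begin{equation}\label{eq:up}
 f_n\uparrow f\ \text{ in }\usa(X)\quad\Longrightarrow\quad \T^*f_n\uparrow\T^*f .
\end{equation}

The path space is $H:=(X\times U)^{\N_0}$, with coordinates $\xx_n,\uu_n$ and histories $\hh_n=(\xx_0,\uu_0,\dots,\xx_n)$.
A \emph{policy} $\pi$ is a sequence of universally measurable kernels $\pi_n(\dd u|h_n)$ with $\pi_n(\K_{x_n}|h_n)=1$ for every history $h_n$.
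In particular, any sequence of selectors is a policy.
Given an initial distribution $\alpha$, iterated integration against $\alpha,\pi_0,\T,\pi_1,\T,\dots$ defines the \emph{strategic measure} $\pr^\pi_\alpha\in\mathcal P(H)$ \cite[Proposition 7.45]{BS78}.
For a Borel event $E\subseteq H$ let
\[
 \M^\pi(\alpha;E):=\pr^\pi_\alpha(E),\qquad \M^*(\alpha;E):=\sup_\pi\M^\pi(\alpha;E),\qquad \M_*(\alpha;E):=\inf_\pi\M^\pi(\alpha;E).
\]
We write $x$ in place of $\delta_x$.
Strategic measures can be recognized without reference to a policy.

\begin{lemma}\label{lem:laws}
A measure $p\in\mathcal P(H)$ equals $\pr^\pi_\alpha$ for some policy $\pi$ if and only if
\begin{itemize}
 \item[(a)] $\xx_0$ has law $\alpha$;
 \item[(b)] $p(\K^{\N_0})=1$;
 \item[(c)] for every $n$, the conditional law of $\xx_{n+1}$ given $(\hh_n,\uu_n)$ is $\T(\cdot|\xx_n,\uu_n)$.
\end{itemize}
As a consequence, $\M_*(\cdot;E)\in\lsa(X)$ for every Borel event $E$.
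\end{lemma}

\begin{proof}
Necessity is immediate.
Conversely, let $\kappa_n$ be a Borel conditional law of $\uu_n$ given $\hh_n$, as in (F3).
By (b), $(\xx_n,\uu_n)$ lies almost surely in a Borel set $\K^n\subseteq\K$.
The histories with $\kappa_n(\K^n_{x_n}|h_n)=1$ form a Borel set of full measure.
Put $\pi_n:=\kappa_n$ on this set, and use a fixed selector elsewhere.
Then $\pi$ is a policy, and by (a) and (c) the marginals of $p$ are the iterated integrals that define $\pr^\pi_\alpha$.

For $\alpha=\delta_x$, conditions (a) and (c) read
\[
 p(\xx_0\in B)=1_B(x),\qquad \int 1_C(\hh_n,\uu_n)\big(1_B(\xx_{n+1})-\T(B|\xx_n,\uu_n)\big)\,\dd p=0,
\]
and it suffices to take $B$ and $C$ from countable generating algebras.
By (F2) these are countably many Borel conditions on $(x,p)$, and (b) is an analytic one.
So the pairs $(x,\pr^\pi_x)$ form an analytic set, and (F5) applies to the Borel function $p\mapsto p(E)$.
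\end{proof}

\subsection{Automata model-checking}

Let $\mathsf L:X\to\Sigma$ be a Borel map into a finite alphabet.
A deterministic automaton $\A$ consists of a finite set $Q$, an initial state $q^s$, a map $\mathsf t:Q\times\Sigma\to Q$ and a Borel set $\acc\subseteq Q^{\N_0}$.
A path of $\D$ induces the \emph{run} $q_0=q^s$, $q_{n+1}=\mathsf t(q_n,\mathsf L(x_n))$.
We denote by $\A$ also the event that this run belongs to $\acc$.

The \emph{composition} $\hat\D$ is the \cdt-MP with state space $X\times Q$ and
\[
 \hat\K_{(x,q)}:=\K_x,\qquad \hat\T(\cdot|x,q,u):=\T(\cdot|x,u)\otimes\delta_{\mathsf t(q,\mathsf L(x))}.
\]
Objects that belong to $\hat\D$ carry a hat, and $\widehat\acc$ is the event that the sequence of $Q$-coordinates lies in $\acc$.

\begin{theorem}\label{thm:aut}
For every $\alpha\in\mathcal P(X)$,
\[
 \M^*(\alpha;\A)=\hat\M^*(\alpha\otimes\delta_{q^s};\widehat\acc),\qquad
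 \M_*(\alpha;\A)=\hat\M_*(\alpha\otimes\delta_{q^s};\widehat\acc).
\]
\end{theorem}

\begin{proof}
Let $\iota:H\to\hat H$ be the Borel map that adjoins to a path its run, so that $\iota^{-1}(\widehat\acc)=\A$.
A strategic measure of $\hat\D$ started from $\alpha\otimes\delta_{q^s}$ is carried by $\iota(H)$, and hence has the form $\iota_*p$.
On $\iota(H)$ the coordinates $q_0,\dots,q_{n+1}$ are Borel functions of $\hh_n$, so they add nothing to the conditioning in (c), and they evolve as $\hat\T$ prescribes.
Thus $\iota_*p$ satisfies (a)--(c) for $\hat\D$ if and only if $p$ does for $\D$.
By Lemma \ref{lem:laws}, the two models achieve the same set of probabilities.
\end{proof}

A finite automaton accepts the runs that visit a set $F\subseteq Q$, and a B\"uchi automaton accepts those that visit $F$ infinitely often.
In these cases $\widehat\acc$ is the reachability, respectively the repeated reachability, of $X\times F$.

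\subsection{Comments on models and problem formulation}

Lemma \ref{lem:laws} and its proof are classical.
They go back to Strauch \cite[Lemma 7.2]{Str66}, and Yu \cite[Section 3]{Yu22} treats the present setting of analytic constraints and universally measurable policies.
The composition is the standard one.
The proof of Theorem \ref{thm:aut} in \cite{TMKA14}, which translates policies in both directions, is already short, and we claim little gain here.
Our version comes at no extra cost, because Lemma \ref{lem:laws} is needed for Theorem \ref{thm:dp} in any case.

\section{Reachability}
\label{sec:reach}

\subsection{Reachability problem: characterization}

Fix a Borel safe set $S$ and a Borel goal set $G$.
For $n\in\bar\N_0$ let $\until n$ be the event that $\xx_k\in G$ for some finite $k\le n$ while $\xx_j\in S$ for all $j<k$.
The event is unchanged if $G$ is removed from $S$, so as in \cite{TMKA14} we assume $S\cap G=\emptyset$.
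The value functions and the DP operators are
\begin{align*}
 W_n&:=\M^*(\cdot;\until n), & \R^*f&:=1_G+1_S\,\T^*f,\quad f\in\usa(X),\\
 w_n&:=\M_*(\cdot;\until n), & \R_*f&:=1_G+1_S\,\T_*f,\quad f\in\lsa(X).
\end{align*}

For a policy $\pi$ and a pair $(x,u)$, define the policy $\pi^{x,u}$ by $\pi^{x,u}_n(\cdot|h_n):=\pi_{n+1}(\cdot|x,u,h_n)$.
Separating the first step of the iterated integral gives
\begin{equation}\label{eq:step}
 \M^\pi(x;\until{n+1})=1_G(x)+1_S(x)\iint\M^{\pi^{x,u}}(y;\until n)\,\T(\dd y|x,u)\,\pi_0(\dd u|x)
\end{equation}
for finite $n$, and then for $n=\infty$ by monotone convergence.
The integrand is universally measurable by (F1) and lies between $w_n(y)$ and $W_n(y)$.
Hence, for $n\in\bar\N_0$,
\begin{equation}\label{eq:easy}
 W_{n+1}\le\R^*W_n\ \text{ if }W_n\in\usa(X),\qquad w_{n+1}\ge\R_*w_n\ \text{ if }w_n\in\lsa(X).
\end{equation}

\begin{theorem}\label{thm:dp}
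We have $W_0=w_0=1_G$, and for all $n\in\bar\N_0$
\[
 W_n\in\usa(X),\quad W_{n+1}=\R^*W_n,\qquad w_n\in\lsa(X),\quad w_{n+1}=\R_*w_n.
\]
If $0\le f\in\usa(X)$ and $f\ge\R^*f$, then $f\ge W_\infty$.
If $0\le f\in\lsa(X)$ and $f\ge\R_*f$, then $f\ge w_\infty$.\footnote{The last inequality is misprinted with $\M^*$ for $\M_*$ in \cite[Theorem 3]{TMKA14}; the proof there concerns $\M_*$.}
\end{theorem}

\begin{proof}
\emph{Bounded horizon.}
We show by induction that $w_n\in\lsa(X)$ and that for each $\ve>0$ some sequence of selectors $\sigma$ satisfies $\M^\sigma(\cdot;\until n)\le w_n+\ve$.
This is clear for $w_0=1_G$.
Given $\sigma$, choose a selector $\varphi$ with $\T^\varphi w_n\le\T_*w_n+\ve$.
By \eqref{eq:step}, using $\varphi$ first and $\sigma$ afterwards gives $\until{n+1}$ a probability of at most $\R_*w_n+2\ve$.
Together with \eqref{eq:easy} this yields $w_{n+1}=\R_*w_n$ and completes the induction.
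The argument for $W_n$ is the same, with the inequalities and the sign of $\ve$ reversed.

\emph{Unbounded horizon, maximization.}
The events $\until n$ increase to $\until\infty$, and the suprema over $\pi$ and $n$ commute.
So $W_n\uparrow W_\infty\in\usa(X)$, and $W_\infty=\R^*W_\infty$ by \eqref{eq:up}.
If $f\ge0$ and $f\ge\R^*f$, then $f\ge1_G=W_0$, and by monotonicity $f\ge W_n$ for all $n$.

\emph{Unbounded horizon, minimization.}
Let $0\le f\in\lsa(X)$ satisfy $f\ge\R_*f$, and let $\ve>0$.
Choose selectors $\varphi_k$ with $1_G+1_S\T^{\varphi_k}f\le f+2^{-k-1}\ve$, and let $\sigma^k:=(\varphi_k,\varphi_{k+1},\dots)$.
Since $f\ge1_G$, induction on $n$ with \eqref{eq:step} gives
\[
 \M^{\sigma^k}(\cdot;\until n)\le f+2^{-k}\ve\qquad\text{for all }k,n\in\N_0 .
\]
Taking $k=0$, $n\to\infty$ and $\ve\to0$, we obtain $w_\infty\le f$.

Finally, $w_\infty\in\lsa(X)$ by Lemma \ref{lem:laws}, so $g:=\R_*w_\infty\le w_\infty$ by \eqref{eq:easy}.
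By monotonicity $\R_*g\le g$.
The previous paragraph therefore applies to $f=g$ and gives $w_\infty\le g$.
Thus $w_\infty=\R_*w_\infty$.
\end{proof}

All policies constructed in the proof are sequences of selectors.
Hence deterministic Markov policies suffice for both problems and for every horizon.

\subsection{Reachability problem: computation}

From now on $S\neq\emptyset$, the other case being trivial.
We identify a function on $S$ with its extension by zero.
The truncated operators on $\usa(S)$ are
\[
 \ST^*f:=1_S\,\T^*f,\qquad \SR^*f:=1_S\,\T^*(1_G+f),
\]
and $\ST_*$, $\SR_*$ are defined on $\lsa(S)$ in the same way.

Let $\square^nS$ be the event that $\xx_k\in S$ for all finite $k\le n$, and put $V_n:=\M^*(\cdot;\square^nS)$.
These functions vanish off $S$ and are non-increasing in $n\in\bar\N_0$.
The complement of $\square^nS$ is $S\,\mathsf U^nS^c$, so the bounded-horizon part of Theorem \ref{thm:dp} gives
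\begin{equation}\label{eq:V}
 V_0=1_S,\qquad V_{n+1}=\ST^*V_n,\qquad n\in\N_0 .
\end{equation}
Define $\beta_n:=\sup_xV_n(x)$ and $m(S):=\inf\{n\in\N_0:\beta_n<1\}$.

\begin{theorem}\label{thm:contr}
Suppose that $m:=m(S)<\infty$, and let $\beta:=\beta_m$.
Then $(\SR^*)^m$ and $(\SR_*)^m$ are contractions with modulus $\beta$, their unique fixpoints are $1_SW_\infty$ and $1_Sw_\infty$, and
\[
 \rho(W_\infty,W_{mn})\le\beta^n,\qquad \rho(w_\infty,w_{mn})\le\beta^n,\qquad n\in\N_0 .
\]
In particular, $(\ST^*)^m$ and $(\ST_*)^m$ are contractions, and $\M_*(\cdot;\square^\infty S)=V_\infty=0$.
\end{theorem}

\begin{proof}
Let $R$ be $\SR^*$ or $\SR_*$, let $f,g$ be in its domain, and put $c:=\rho(f,g)$.
By \eqref{eq:V}, $\T^uV_k(x)\le V_{k+1}(x)$ for $x\in S$ and $u\in\K_x$.
So the inequality $f\le g+cV_0$ propagates to $R^kf\le R^kg+cV_k$.
Taking $k=m$ and exchanging $f$ and $g$ proves contractivity.
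By Theorem \ref{thm:dp}, $1_SW_\infty$ is a fixpoint of $\SR^*$, while $1_SW_k=(\SR^*)^k0$, and $W_k=W_\infty=1_G$ off $S$.
This gives the claims for $W$, and those for $w$ follow likewise.
The last statement is the case $G=\emptyset$, where $0$ is evidently a fixpoint and $V_\infty\le V_{mn}=(\ST^*)^{mn}1_S\le\beta^n$.
\end{proof}

The main theorem identifies the obstruction to the condition $m(S)<\infty$.

\begin{definition}
A Borel set $B\subseteq X$ is \emph{weakly absorbing} if there is a universally measurable kernel $\mu$ with $\mu(\K_x|x)=1$ for all $x\in X$ and $\int\T(B|x,u)\,\mu(\dd u|x)=1$ for all $x\in B$.
A set is \emph{simple} if it has no non-empty weakly absorbing subset.
\end{definition}

\begin{assumption}\label{as:cc}
The model $\D$ is continuous, and $S$ is compact.
\end{assumption}

As in \cite{TMKA14}, let $S_\infty:=\bigcap_{n\in\N_0}\{V_n=1\}$.
We approach this set through
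\[
 Z_k:=\overline{\{V_k>1-1/k\}},\quad k\in\N,\qquad\qquad Z:=\bigcap_{k\in\N}Z_k .
\]
Under Assumption \ref{as:cc} the $Z_k$ form a non-increasing sequence of compact subsets of $S$.

\begin{lemma}\label{lem:Z}
Under Assumption \ref{as:cc}, $Z$ is the largest weakly absorbing subset of $S$, and $Z=S_\infty=\{V_\infty=1\}$.
\end{lemma}

\begin{proof}
Let $x\in Z$.
There are points $y_n\to x$ with $V_{n+1}(y_n)>1-1/n$, and by \eqref{eq:V} there are actions $u_n\in\K_{y_n}$ with $\T^{u_n}V_n(y_n)>1-1/n$.
For $n\ge k$ we have $1-V_n\ge1-V_k\ge1/k$ outside $Z_k$, so Markov's inequality gives
\begin{equation}\label{eq:markov}
 \T(Z_k^c|y_n,u_n)\le k\big(1-\T^{u_n}V_n(y_n)\big)<k/n .
\end{equation}
Along a subsequence, $u_n$ converges to some $u$, and $(x,u)\in\K$ because $\K$ is closed.
Each $Z_k^c$ is open, so \eqref{eq:markov} and (F6) give $\T(Z_k^c|x,u)=0$ for all $k$.
Thus $\T(Z|x,u)=1$.
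It follows that the analytic set $\{(x,u)\in\K:x\notin Z\text{ or }\T(Z|x,u)=1\}$ has non-empty sections.
By (F5) it contains the graph of a selector, so $Z$ is weakly absorbing.

If $B\subseteq S$ is weakly absorbing, then using its kernel $\mu$ at every step keeps a path started in $B$ inside $B$ almost surely.
Hence
\[
 B\subseteq\{V_\infty=1\}\subseteq S_\infty\subseteq Z,
\]
and the choice $B=Z$ turns these inclusions into equalities.
\end{proof}

\begin{theorem}\label{thm:main}
Under Assumption \ref{as:cc} the following are equivalent:
\begin{itemize}
 \item[i.] $m(S)<\infty$;
 \item[ii.] $\ST^*$ has exactly one fixpoint in $\usa(S)$;
 \item[iii.] $V_\infty=0$;
 \item[iv.] $S_\infty=\emptyset$, that is, $S$ is simple.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem \ref{thm:contr} with $G=\emptyset$, i.\ implies ii.\ and iii.
By Lemma \ref{lem:Z}, iv.\ means that $Z=\emptyset$, and iii.\ implies iv.

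Assume ii.
Since $Z$ is weakly absorbing, $1_Z\le\ST^*1_Z$.
So the functions $(\ST^*)^n1_Z\le1$ increase, and by \eqref{eq:up} their limit is a fixpoint that dominates $1_Z$.
As $0$ is a fixpoint too, $Z=\emptyset$, which is iv.

Assume iv.
The nested compact sets $Z_k$ have empty intersection, so one of them is empty.
For this $k$ we have $\beta_k\le1-1/k$, which gives i.
\end{proof}

\subsection{Comments on the reachability problem}

The closest predecessors of Theorem \ref{thm:main} are its original proof and the uncontrolled version of Tkachev and Abate \cite[Theorem 1]{TA14}.
Both work with the exact level sets $\{V_n=1\}$.
To know that these sets are compact, and non-empty when $m(S)=\infty$, one needs upper semi-continuity of the $V_n$.
With controls, one also needs attainment of the optima and compactness of the sets of optimal actions.
In \cite{TMKA14} this takes Lemmas 4--7 and 11, supported by Propositions 4 and 6.
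Lemma \ref{lem:Z} replaces all of them, and retains their conclusion that $S_\infty$ is compact and is the largest weakly absorbing subset of $S$.
Moreover, the original proof that ii.\ implies iii.\ uses the fixpoint equation for $V_\infty$, which is the hardest case of Theorem \ref{thm:dp}.
Our proof of Theorem \ref{thm:main} uses neither that equation nor Lemma \ref{lem:laws}: its only input from DP is \eqref{eq:V}.

Recently Wu, Ong and Xue \cite[Lemma 1]{WOX26} gave another proof that iii.\ and iv.\ are equivalent, for uncontrolled systems with continuous dynamics in Euclidean space.
It again relies on upper semi-continuity, in order to maximize the safety probability over $S$.
Controls could be added to such an argument through the semi-continuous DP of Sch\"al \cite{Sch75}, at the price of proving semi-continuity by induction and exchanging limits with maxima.
Taking closures avoids both steps.
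This device is in the spirit of the half-relaxed limits of Barles and Perthame \cite{BP87}; we are not aware of an earlier use of it for this theorem.

Bounded-horizon recursions for reachability over Markov policies appear in \cite{APLS08,SL10}.
In \cite{TMKA14}, Theorem \ref{thm:dp} is obtained by adding a two-state automaton, identifying the probability with a total cost, translating policies between the two models, and quoting \cite[Chapters 8, 9]{BS78}.
The unbounded-horizon optimality equation quoted there is itself derived through a further control problem over probability distributions.
Our proof needs neither auxiliary model, and it never selects a near-optimal policy measurably in the initial state: only one-step selectors occur.
Its ingredients are known, and only their assembly is ours.
The bounded-horizon induction follows Blackwell, Freedman and Orkin \cite{BFO74}.
The comparison with summable errors is that of \cite[Proposition 9.10]{BS78}.
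The deduction of the fixpoint equation from it is Tarski's argument \cite{Tar55}, and Bertsekas \cite{Ber77} reasons similarly for models without measurability constraints.
Finally, the proof of Theorem \ref{thm:contr} is a condensed form of the one in \cite{TMKA14}, and its idea is due to Blackwell \cite{Bla65}.

\section{Conclusions}
\label{sec:concl}

We have proved Theorems 1, 3, 4 and 5 of \cite{TMKA14} under their original hypotheses, using only general facts of measure theory.
The main simplification is the estimate \eqref{eq:markov}, which extracts a weakly absorbing set directly from the bounded-horizon recursion.
The bounds based on locally excessive functions and the partial results on repeated reachability in \cite{TMKA14} have not been revisited.

\begin{thebibliography}{TMKA14}

\bibitem[APLS08]{APLS08} A.~Abate, M.~Prandini, J.~Lygeros, and S.~Sastry, \emph{Probabilistic reachability and safety for controlled discrete time stochastic hybrid systems}, Automatica \textbf{44} (2008), 2724--2734.

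\bibitem[Ber77]{Ber77} D.~P. Bertsekas, \emph{Monotone mappings with application in dynamic programming}, SIAM J. Control Optim. \textbf{15} (1977), 438--464.

\bibitem[BFO74]{BFO74} D.~Blackwell, D.~Freedman, and M.~Orkin, \emph{The optimal reward operator in dynamic programming}, Ann. Probab. \textbf{2} (1974), 926--941.

\bibitem[Bil99]{Bil99} P.~Billingsley, \emph{Convergence of probability measures}, 2nd ed., Wiley, 1999.

\bibitem[BK08]{BK08} C.~Baier and J.-P. Katoen, \emph{Principles of model checking}, MIT Press, 2008.

\bibitem[Bla65]{Bla65} D.~Blackwell, \emph{Discounted dynamic programming}, Ann. Math. Statist. \textbf{36} (1965), 226--235.

\bibitem[BP87]{BP87} G.~Barles and B.~Perthame, \emph{Discontinuous solutions of deterministic optimal stopping time problems}, RAIRO Mod\'el. Math. Anal. Num\'er. \textbf{21} (1987), 557--579.

\bibitem[BS78]{BS78} D.~P. Bertsekas and S.~E. Shreve, \emph{Stochastic optimal control: the discrete time case}, Academic Press, 1978.

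\bibitem[Sch75]{Sch75} M.~Sch\"al, \emph{Conditions for optimality in dynamic programming and for the limit of $n$-stage optimal policies to be optimal}, Z. Wahrsch. Verw. Gebiete \textbf{32} (1975), 179--196.

\bibitem[SL10]{SL10} S.~Summers and J.~Lygeros, \emph{Verification of discrete time stochastic hybrid systems: a stochastic reach-avoid decision problem}, Automatica \textbf{46} (2010), 1951--1961.

\bibitem[Str66]{Str66} R.~E. Strauch, \emph{Negative dynamic programming}, Ann. Math. Statist. \textbf{37} (1966), 871--890.

\bibitem[TA14]{TA14} I.~Tkachev and A.~Abate, \emph{Characterization and computation of infinite-horizon specifications over Markov processes}, Theoret. Comput. Sci. \textbf{515} (2014), 1--18; arXiv:1211.4346.

\bibitem[Tar55]{Tar55} A.~Tarski, \emph{A lattice-theoretical fixpoint theorem and its applications}, Pacific J. Math. \textbf{5} (1955), 285--309.

\bibitem[TMKA14]{TMKA14} I.~Tkachev, A.~Mereacre, J.-P. Katoen, and A.~Abate, \emph{Quantitative model-checking of controlled discrete-time Markov processes}, arXiv:1407.5449 (2014); revised version in Inform. and Comput. \textbf{253} (2017), 1--35. Our numbering of its results follows the 2014 version.

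\bibitem[WOX26]{WOX26} T.~Wu, C.-H.~L. Ong, and B.~Xue, \emph{PAC infinite-time safety guarantees for stochastic systems with unknown probabilistic distributions}, arXiv:2611.28676 (2026).

\bibitem[Yu22]{Yu22} H.~Yu, \emph{On strategic measures and optimality properties in discrete-time stochastic control with universally measurable policies}, arXiv:2206.06492 (2022).

\end{thebibliography}

\appendix
\section{Background from analysis}

We write $\N=\{1,2,\dots\}$, $\N_0=\N\cup\{0\}$ and $\bar\N_0=\N_0\cup\{\infty\}$, with $\infty+1=\infty$.
The supremum distance between bounded functions is $\rho$.
A Borel space is a space homeomorphic to a Borel subset of a Polish space, and $\mathcal P(Y)$ is the set of Borel probability measures on $Y$ with the weak topology.
A function $f$ is lower semi-analytic if all sets $\{f<c\}$ are analytic, and upper semi-analytic if $-f$ is lower semi-analytic.
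The bounded functions of these two kinds form the classes $\lsa(Y)$ and $\usa(Y)$.

In the following list $Y$ and $Y'$ are Borel spaces.
Statements about lower semi-analytic functions transfer to upper semi-analytic ones by a change of sign.

\begin{itemize}
\item[(F1)] Borel sets are analytic, and analytic sets are universally measurable.
Analytic sets are closed under countable unions, countable intersections and Borel preimages.
Lower semi-analytic functions are closed under sums, countable suprema and infima, and multiplication by non-negative Borel functions.
Universal measurability is preserved by composition, and by integration of bounded functions against universally measurable kernels \cite[Sections 7.6, 7.7]{BS78}.

\item[(F2)] $\mathcal P(Y)$ is a Borel space, and $p\mapsto\int f\,\dd p$ is Borel for every bounded Borel $f$.
If $A\subseteq Y$ is analytic, so is $\{p:p(A)=1\}$ \cite[Section 7.4, Proposition 7.43]{BS78}.

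\item[(F3)] Every probability measure on $Y\times Y'$ is the product of its first marginal and a Borel kernel $\kappa$.
For such a kernel and a Borel set $B\subseteq Y\times Y'$, the map $y\mapsto\kappa(B_y|y)$ is Borel \cite[Section 7.4]{BS78}.

\item[(F4)] If $\kappa$ is a Borel kernel on $Y'$ given $Y$ and $f\in\lsa(Y')$, then $y\mapsto\int f\,\dd\kappa(\cdot|y)$ belongs to $\lsa(Y)$ \cite[Proposition 7.48]{BS78}.

\item[(F5)] Let $\Gamma\subseteq Y\times Y'$ be analytic with non-empty sections $\Gamma_y$, and let $g$ be bounded and lower semi-analytic on $\Gamma$.
Then $g_*(y):=\inf_{y'\in\Gamma_y}g(y,y')$ belongs to $\lsa(Y)$.
For each $\ve>0$ there is a universally measurable $\varphi$ with $\varphi(y)\in\Gamma_y$ and $g(y,\varphi(y))\le g_*(y)+\ve$ for all $y$ \cite[Propositions 7.47, 7.50]{BS78}.
The case $g=0$ shows that $\Gamma$ contains a graph of such a map.

\item[(F6)] If $p_n\to p$ weakly and $O$ is open, then $p(O)\le\liminf_np_n(O)$ \cite[Theorem 2.1]{Bil99}.
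\end{itemize}

\end{document}
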